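\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\rI}{r_{\mathrm{ISCO}}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Reading the Core through the Halo: Spectral Uniqueness of Accretion Disks around Rotating Regular Black Holes in Dark Matter Envelopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study whether the spectrum of a thin accretion disk can separate a regular black hole from a Kerr black hole surrounded by dark matter (DM). A recent numerical comparison, made for one density profile, concluded that the two separate only in the extreme Wien tail. Working in the same emission model, we solve the problem analytically without prescribing the profile. We prove that if the envelope begins outside the innermost stable circular orbit (ISCO), and either the envelope or the disk is bounded, then the shape of the spectrum on any frequency interval determines the dimensionless spin and the entire mass function of the core, up to scale. The mass, distance and accretion rate need not be known. The result holds for an infinite-dimensional class of analytic cores that includes every sub-extremal Kerr and Hayward black hole. For unbounded disks we also give a closed formula in four low-frequency coefficients. It returns $(r_0/M)^3$ for the Hayward vacuum and zero for Kerr\,+\,DM, even when the envelope covers the ISCO. The envelope itself can be reconstructed if the temperature decreases across it, whereas exactly isospectral envelopes exist around a temperature maximum. Finally, the Wien limit is not a profile-independent discriminant: a Kerr black hole of any sub-extremal spin can reproduce the Hayward tail with an envelope of arbitrarily small mass. These are statements about exact spectra, and we bound how small the distinguishing signal can be.
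\end{abstract}

\section{Introduction}
\label{sec:intro}

Regular black holes (BHs) replace the central singularity by a smooth core \cite{Bardeen,Hayward}. The standard example is the Hayward geometry, with mass function
\begin{equation}
\label{eq:hay}
m_{\rm H}(r)=\frac{Mr^3}{r^3+r_0^3},
\end{equation}
and its rotating extension \cite{BambiModesto}. Boshkayev et al.\ \cite{BoshkayevRBH} computed its disk luminosity in the Novikov--Thorne--Page (NTP) model \cite{NT,PT} and found it brighter than a Kerr BH of the same mass and moderate spin. A DM envelope also changes the disk spectrum \cite{BoshkayevDM}. Recent calculations treat static \cite{Zhao}, rotating \cite{Heydari,Zhang} and regular \cite{Ren} BHs in specific halos.

Dutta \cite{Dutta} combined a rotating Hayward core and an exponential envelope in a three-region spacetime. That work reported that the Hayward vacuum and Kerr\,+\,DM are degenerate except in the extreme Wien tail. A sequel reported a similar degeneracy between an envelope and spin \cite{Dutta2}. Approximate degeneracies between spin and metric deformations are also familiar from continuum fitting \cite{BambiBarausse,Kong}. On the analytic side, the leading low-frequency law is due to Lynden-Bell \cite{LyndenBell}, and the Wien tail is known to be controlled by the hottest part of the disk \cite{Balbus,Mummery}.

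The comparisons of cores and halos cited above all use a few chosen profiles. Since the true profile is unknown, they leave open whether some other envelope imitates a regular core exactly. We are not aware of a uniqueness theorem that answers this question. We prove four results in the emission model of Refs.~\cite{BoshkayevRBH,Dutta}:
\begin{enumerate}
\item \textbf{An explicit discriminant} (Theorem~\ref{th:test}). Four low-frequency coefficients give the spin and the Hayward parameter, with the envelope eliminated.
\item \textbf{Uniqueness of the core} (Theorem~\ref{th:core}, our main result). The spectrum determines the whole mass function of the core through an unknown envelope.
\item \textbf{Recovery of the envelope} (Theorem~\ref{th:env}). We give a reconstruction, and a family of cases in which none is possible.
\item \textbf{Failure of the Wien diagnostic} (Theorem~\ref{th:wien}). Kerr\,+\,DM can match the Hayward tail with exponentially small relative error.
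\end{enumerate}
The main idea is that a zero-torque disk is cold in two places, at large radius and at the ISCO. An envelope in between contributes to neither. The far zone can be identified and subtracted, and what remains at low temperature comes from the core alone.

Section~\ref{sec:disk} sets out the geometry and the disk equations, and Section~\ref{sec:three} defines the configurations. Section~\ref{sec:inv} analyses the cold part of the disk. Section~\ref{sec:results} proves the four results and Section~\ref{sec:concl} concludes. Algebraic details are in two appendices. We set $G=c=1$ and absorb the Planck, Boltzmann and Stefan--Boltzmann constants into the units.

\section{Running-Mass Geometry and Disk Thermodynamics}
\label{sec:disk}

The equatorial metric with running mass $m(r)$ is \cite{GG,Dutta}
\begin{equation}
\label{eq:metric}
ds^2=-\frac{\Delta}{r^2}(dt-a\,d\phi)^2+\frac{r^2}{\Delta}dr^2+\frac{1}{r^2}\bigl[(r^2+a^2)d\phi-a\,dt\bigr]^2,
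\end{equation}
where $\Delta=r^2f+a^2$ and $f=1-2m/r$. Negative $a$ describes a counter-rotating disk. A prime denotes $d/dr$, and the density is $\rho=m'/4\pi r^2$. We define
\begin{equation}
\omega^2=\frac{m-rm'}{r^3}=\frac{f'}{2r},\qquad p=r^2\omega-a,\qquad
N^2=f-r^2\omega^2+2a\omega=\frac{\Delta-p^2}{r^2}.
\end{equation}
Circular geodesics then have (Appendix~\ref{app:orbits})
\begin{equation}
\label{eq:orbits}
\Omega=\frac{\omega}{1+a\omega},\qquad u^t=\frac{1+a\omega}{N},\qquad E=\frac{f+a\omega}{N},\qquad L=aE+\frac pN .
\end{equation}
The NTP flux at accretion rate $\dot m$ is $\mathcal F=-\dot m\,(u^t)^2\Omega'J/4\pi r$, where $J(\rI)=0$ and
\begin{equation}
\label{eq:J}
J'=\frac{L'}{u^t}=2r\omega+\frac{\Delta\,\omega'}{N^2}=(r^2\omega)'+\frac{p^2\omega'}{N^2}.
\end{equation}
Orbital stability, $J'>0$, can be read from the equivalent form
\begin{equation}
\label{eq:G}
J'=\frac{\omega\Delta}{rN^2}\,\G,\qquad \G=2(1-V^2)-\kappa,\qquad V=\frac{p}{\sqrt\Delta},\qquad \kappa=-\frac{r\omega'}{\omega}.
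\end{equation}

We introduce the redshifted temperature $T=\mathcal F^{1/4}/u^t$ and a weighted area $A$, with $A(\rI)=0$:
\begin{equation}
\label{eq:TA}
T^4=-\frac{\dot m\,\omega'JN^2}{4\pi r(1+a\omega)^4},\qquad A'=rW,\qquad W=E(u^t)^4 .
\end{equation}
Up to constant factors, the spectral luminosity $\nu\mathcal L_{\nu,\infty}$ of Refs.~\cite{BoshkayevRBH,Dutta} is
\begin{equation}
\label{eq:S}
S(\nu)=\nu^4\int\frac{dA}{e^{\nu/T}-1}.
\end{equation}
Two spectra have the \emph{same shape} if $S_1(\nu)=\gamma_1S_2(\gamma_2\nu)$ on some open interval, for constants $\gamma_1,\gamma_2>0$. These constants absorb the mass scale, distance, accretion rate, cosmological redshift and any constant colour correction.

We call the disk \emph{admissible} if $m$ is $C^2$ on $[\rI,\infty)$, the quantities $m$, $\omega$, $N^2$, $1+a\omega$, $E$, $L$ and $-\omega'$ are positive there, $J'(\rI)=0$, and $J'>0$ for $r>\rI$. The ISCO is \emph{simple} if $J''(\rI)>0$. The following lemma, proved in Appendix~\ref{app:orbits}, verifies these conditions over the whole sub-extremal Hayward family, including Kerr.

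\begin{lemma}
\label{lem:hay}
Let $m=m_{\rm H}$ with $r_0\ge0$, and suppose that the largest zero $r_+$ of $\Delta$ is positive and simple. For either sign of $a$ there is exactly one marginally stable circular orbit outside $r_+$. It is simple, it satisfies $\rI^3>20r_0^3$, and the disk is admissible.
\end{lemma}

\section{Three-Region Disks with an Arbitrary Envelope}
\label{sec:three}

An \emph{analytic core} is a pair $(m,a)$ whose disk is admissible with a simple ISCO, such that $m$ is real-analytic on $[\rI,\infty)$ and has a convergent expansion
\begin{equation}
\label{eq:series}
m(r)=M\Bigl[1+\sum_{n\ge1}\mu_n(M/r)^n\Bigr],\qquad M>0,\quad\mu_1\le0,
\end{equation}
at large $r$. The sign of $\mu_1$ follows if $\rho\ge0$ far away. By Lemma~\ref{lem:hay}, all sub-extremal Kerr and Hayward BHs are analytic cores. So are Kerr--Newman and Bardeen BHs whenever their disks are admissible with a simple ISCO. The disk of a core without an envelope is called its \emph{bare} disk.

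Wherever the mass has the form \eqref{eq:series}, with total mass $M_T$, integration of Eq.~\eqref{eq:J} gives
\begin{equation}
\label{eq:C}
J=\sqrt{M_Tr}-M_TC+o(1),\qquad r\to\infty .
\end{equation}
The constant $C$ carries the whole influence of the inner disk on the outer disk. For an admissible disk it is positive. Indeed $L-\sqrt{M_Tr}\to0$, and $u^t>1$ because $(1+a\omega)^2-N^2=2m/r+(r^2+a^2)\omega^2$. Hence
\begin{equation}
\label{eq:Cpos}
M_TC=L(\rI)+\int_{\rI}^\infty\Bigl(1-\frac1{u^t}\Bigr)L'\,dr>0 .
\end{equation}

Following the layout of Refs.~\cite{BoshkayevDM,Dutta}, we define a \emph{three-region disk} by radii $\rI<r_b\le r_s<\infty$ and three conditions.
\begin{enumerate}
\item[(I)] \textbf{Core.} On $[\rI,r_b]$, $T$ and $A$ are positive constant multiples of those of the bare disk of an analytic core.
\item[(II)] \textbf{Envelope.} On $[r_b,r_s]$ the weighted area is finite and $T$ lies between two positive constants. Nothing else is assumed.
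\item[(III)] \textbf{Exterior.} Either the disk ends at $r_s$, or it continues to infinity with $T,W>0$ and obeys Eqs.~\eqref{eq:J} and \eqref{eq:TA}. In the second case the exterior has its own spin parameter, its own mass function of the form \eqref{eq:series} with total mass $M_T$, and any $C\ne0$.
\end{enumerate}
Bare disks are included. The exterior may be Kerr, as in Ref.~\cite{Dutta}, or may have mass function $m_{\rm H}(r)+M_{\rm DM}$. If the disk ends at $r_s$, the halo may extend arbitrarily far. Condition (II) allows jumps in the density, provided the flux stays bounded and bounded away from zero.

In the metric \eqref{eq:metric} the multiples in (I) equal one. Since Eqs.~\eqref{eq:orbits} and \eqref{eq:J} are local, an envelope with $r_b>\rI$ then changes neither $\rI$ nor the efficiency $1-E(\rI)$. We allow other multiples because the static seed of \eqref{eq:metric} has radial pressure $-\rho$ and so is not dust \cite{Jacobson,Bolokhov}. A static shell with another equation of state rescales the time coordinate in its interior, which multiplies $T$ and $A$ by constants. Such shells are therefore covered too.

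\section{Spectral Inversion and the Cold Zones of the Disk}
\label{sec:inv}

Let $D(\tau)$ be the weighted area of the set $\{T>\tau\}$. For every disk considered here, $T$ is bounded and $D=O(\tau^{-8/3})$ as $\tau\to0$. Recovering $D$ from $S$ is the classical inverse blackbody problem \cite{Bojarski,Chen}, and we recall the uniqueness argument. The integral \eqref{eq:S} is analytic for $\operatorname{Re}\nu>0$, so its values on an interval determine it everywhere. For $\operatorname{Re}s>8/3$, Fubini's theorem gives
\begin{equation}
\label{eq:mellin}
\int_0^\infty\nu^{s-5}S(\nu)\,d\nu=\Gamma(s)\zeta(s)\;s\int_0^\infty\tau^{s-1}D(\tau)\,d\tau .
\end{equation}
The factor $\Gamma\zeta$ does not vanish there, and the Mellin transform is injective. Spectra of the same shape therefore satisfy
\begin{equation}
\label{eq:D12}
D_1(\tau)=\gamma_1\gamma_2^4\,D_2(\gamma_2\tau)\qquad\text{for all }\tau>0 .
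\end{equation}

We first examine the far zone. Put $x=(M_T/r)^{1/2}$ and $j=a/M_T$. Appendix~\ref{app:coef} shows that
\begin{equation}
\label{eq:U}
T^4=T_0^4\,x^6U(x),\qquad T_0^4=\frac{3\dot m}{8\pi M_T^2},\qquad dA=-2M_T^2\,x^{-5}W(x)\,dx,
\end{equation}
where $U$ and $W$ are analytic at $x=0$ and equal one there. Thus $z=(T/T_0)^{2/3}=xU^{1/6}$ is a local analytic coordinate. Changing variables in a residue gives
\begin{equation}
\label{eq:bk}
dA=-2M_T^2\sum_{k\ge0}b_kz^{k-5}dz,\qquad b_k=[x^k]\,W\,U^{(4-k)/6},
\end{equation}
where $[x^k]$ denotes the Taylor coefficient. The first coefficients are $b_0=1$ and
\begin{equation}
\label{eq:blow}
\begin{aligned}
b_1&=-\tfrac12C, & b_2&=\tfrac{11}{2}-\tfrac19C^2+\tfrac89\mu_1,\\
b_3&=-\tfrac56j-\tfrac5{12}C-\tfrac{55}{1296}C^3+\tfrac5{54}C\mu_1,\qquad & b_4&=\tfrac{195}{8}+8\mu_1 .
\end{aligned}
\end{equation}
In general $b_{2n}$ and $b_{2n+1}$ depend only on $C,j,\mu_1,\dots,\mu_n$. They are affine in $\mu_n$, with slopes
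\begin{equation}
\label{eq:slopes}
\frac{\partial b_{2n}}{\partial\mu_n}=\frac{(2-n)(n+1)(n+3)}{9},\qquad
\frac{\partial b_{2n+1}}{\partial\mu_n}=-\frac{n(n+1)(4n^2-9)}{108}\,C .
\end{equation}

The second cold zone is the rim at the ISCO. There $J$ has a double zero, so $T^2$ is an analytic function of $A$ with non-zero derivative at $A=0$. Inverting it gives $A=B(T^2)$, with $B$ analytic and $B(0)=0$. For small $\tau$ the whole envelope is hotter than $\tau$ and adds only a constant to $D$. With $z=(\tau/T_0)^{2/3}$ we obtain the exact relation
\begin{equation}
\label{eq:Dsplit}
D(\tau)=D_{\rm far}(\tau)+\text{const}-B(\tau^2),\qquad
D_{\rm far}=2M_T^2\Bigl[\sum_{k\ne4}\frac{b_kz^{k-4}}{4-k}-b_4\ln z\Bigr],
\end{equation}
where $D_{\rm far}$ is absent if the disk ends at $r_s$. The two series overlap, but they can be separated.

\begin{lemma}
\label{lem:far}
If two unbounded three-region disks satisfy Eq.~\eqref{eq:D12}, their exteriors have the same $C$, $j$ and $\mu_n$ for all $n$. Their functions $D_{\rm far}$ also satisfy Eq.~\eqref{eq:D12} for small $\tau$, up to an additive constant.
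\end{lemma}

\begin{proof}
Since $\tau^2\propto z^3$, the rim affects only the terms $k=7,10,13,\dots$. Expand either side of Eq.~\eqref{eq:D12} in powers of $\tau^{2/3}$ and divide by the leading coefficient. For every other $k$ this gives $\beta_k=\lambda^kb_k$, with one unknown scale $\lambda>0$. The value $\beta_4$ comes from the logarithm.

Set $X=\beta_2+\frac49\beta_1^2=\lambda^2(\frac{11}2+\frac89\mu_1)$. Equation~\eqref{eq:blow} gives
\[
\tfrac{201}{8}\lambda^4-9X\lambda^2+\beta_4=0,\qquad
\tfrac{201}{4}\lambda^2-9X=\lambda^2\bigl(\tfrac34-8\mu_1\bigr)>0 .
\]
So $\lambda^2$ is the larger root of a known quadratic. Then $\beta_1$, $\beta_2$ and $\beta_3$ fix $C$, $\mu_1$ and $j$ in turn.

For $n\ge2$ we proceed by induction. We use $k=2n$ if $n\not\equiv2\pmod3$, and $k=2n+1$ if $n\equiv2\pmod 3$. In both cases $k\not\equiv1\pmod3$, so $b_k$ is known. In both cases the slope \eqref{eq:slopes} is non-zero, so $\mu_n$ is fixed. Equation~\eqref{eq:bk} now gives every $b_k$, including those masked by the rim. Together with $\lambda$ and the leading coefficient, these fix $D_{\rm far}$ up to a constant.
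\end{proof}

The condition $C\neq0$ is used only for $n\equiv2\pmod 3$. It can be dropped if both exterior masses are series in $r^{-3}$, as they are for Kerr and Hayward.

\section{Spectral Signatures and Resolution of the Degeneracy}
\label{sec:results}

\subsection{An explicit discriminant}

Our first result allows the envelope to cover the ISCO and to have a rapidly decaying tail. Let $s_k=(8-2k)/3$.

\begin{theorem}
\label{th:test}
Suppose that beyond some radius the disk obeys Eqs.~\eqref{eq:J} and \eqref{eq:TA} with $T,W>0$ and
\begin{equation}
\label{eq:tail}
m=M_T-\frac{H}{r^3}+e(r),\qquad |e|+r|e'|+r^2|e''|=O(r^{-7/2}).
\end{equation}
Suppose that inside this radius $T$ is bounded, the weighted area is finite, and $\{T\le\tau\}$ has weighted area $O(\tau^2)$, as it does for an admissible disk with a simple ISCO. Then, as $\nu\to0$,
\begin{equation}
\label{eq:Sexp}
S=\sum_{k\in\{0,1,2,3,5,6\}}\sigma_k\,\nu^{(4+2k)/3}+c_1\nu^3+(c_2+c_3\ln\nu)\nu^4+c_4\nu^5+O(\nu^{11/2})
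\end{equation}
for constants $\sigma_k$ and $c_i$. Define
\[
\beta_k=\frac{\sigma_k\,\Gamma(s_0)\zeta(s_0)}{\sigma_0\,\Gamma(s_k)\zeta(s_k)},\qquad
\lambda=\Bigl[\tfrac2{11}\bigl(\beta_2+\tfrac49\beta_1^2\bigr)\Bigr]^{1/2}.
\]
Then
\begin{equation}
\label{eq:test}
C=-\frac{2\beta_1}{\lambda},\qquad
j=-\frac{6\beta_3}{5\lambda^3}-\frac C2-\frac{11C^3}{216},\qquad
\frac{H}{M_T^4}=\frac38\Bigl[\frac{\beta_6}{\lambda^6}-P(C,j)\Bigr],
\end{equation}
where $P$ is the polynomial \eqref{eq:P}. These three numbers depend only on the shape of the spectrum.
\end{theorem}

\begin{proof}
If $e=0$, the far zone is that of Section~\ref{sec:inv} with $\mu_3=-H/M_T^4$ and all other $\mu_n=0$. At fixed $C$, the term $e$ changes $U$ and $W$ by $O(x^7)$, by Eq.~\eqref{eq:Uexact}. The boundary of $\{T>\tau\}$ therefore moves by a relative amount $O(z^7)$, and $D$ changes by a constant plus $O(z^3)$. Since $z^3\propto\tau^2$, $D$ equals the terms $k\le6$ of $D_{\rm far}$, plus a constant, plus $O(\tau^2)$.

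It follows that $s\int_0^\infty\tau^{s-1}D\,d\tau$ continues meromorphically to $\operatorname{Re}s>-2$, with at most linear growth in $|\operatorname{Im}s|$. Its only possible poles there are simple ones at $s_0,\dots,s_6$, with residues $\frac43M_T^2T_0^{s_k}b_k$. We invert Eq.~\eqref{eq:mellin} and move the contour to $\operatorname{Re}s=-3/2$, which the exponential decay of $\Gamma$ permits. This is the usual Mellin method \cite{Flajolet}. The poles at $s=1,0,-1$ give the terms $c_i$, and the others give
\[
\sigma_k=\tfrac43M_T^2\,T_0^{s_k}\,\Gamma(s_k)\zeta(s_k)\,b_k .
\]
The real zeros of $\zeta$ are the negative even integers, so $\zeta(s_k)\ne0$. Hence $\beta_k=T_0^{-2k/3}b_k$, and Eq.~\eqref{eq:blow} with $\mu_1=0$ gives $\lambda=T_0^{-2/3}$ and the formulas for $C$ and $j$. Equation~\eqref{eq:slopes} with $n=3$ gives $b_6=P(C,j)+\frac83H/M_T^4$. Finally, replacing $S(\nu)$ by $\gamma_1S(\gamma_2\nu)$ leaves every $\beta_k/\lambda^k$ unchanged.
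\end{proof}

The last expression in Eq.~\eqref{eq:test} equals $(r_0/M)^3$ for the Hayward vacuum. It vanishes for a Kerr BH in any bounded envelope that meets the hypotheses, and likewise in an untruncated exponential sphere. \emph{No choice of mass, spin, accretion rate, distance or such an envelope makes the two spectra coincide on any frequency interval.} In the same way, the formula for $j$ shows that a static BH in such an envelope cannot exactly reproduce a spinning Kerr spectrum in the model \eqref{eq:S}.

\subsection{Uniqueness of the core}

The test \eqref{eq:test} reads the exterior metric. It does not apply to a bounded disk, and it returns zero for a Hayward core matched to an exactly Kerr exterior. The next result covers both cases.

\begin{theorem}
\label{th:core}
If two three-region disks have spectra of the same shape, their cores have the same $a/M$, and the same $m/M$ as a function of $r/M$. If in addition $\gamma_1=\gamma_2=1$ and the multiples in condition {\rm(I)} equal one, they have the same $M$ and $\dot m$.
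\end{theorem}

\begin{proof}
Equation~\eqref{eq:D12} holds. The function $D$ is bounded exactly when the disk ends at $r_s$, so both disks are bounded or both are unbounded. In the second case Lemma~\ref{lem:far} lets us cancel $D_{\rm far}$ in Eq.~\eqref{eq:Dsplit}. In both cases the constants then cancel, because $B(0)=0$. This leaves
\[
B_1(\tau^2)=\gamma_1\gamma_2^4\,B_2(\gamma_2^2\tau^2)\qquad\text{for small }\tau .
\]

Let $\Theta_i(A)$ be the temperature of the $i$th \emph{bare} disk as a function of its weighted area. By condition (I), the last equation says that $\Theta_1(A)=c\,\Theta_2(\tilde cA)$ for small $A>0$, with constants $c,\tilde c>0$. On a bare disk, $r\mapsto A$ is an analytic diffeomorphism from $(\rI,\infty)$ onto $(0,\infty)$, and $T$ is positive and analytic. Thus both $\Theta_i$ are analytic on $(0,\infty)$, and the identity holds for every $A>0$.

The two bare disks therefore satisfy a relation of the form \eqref{eq:D12}. They have $C>0$ by Eq.~\eqref{eq:Cpos}. A second application of Lemma~\ref{lem:far}, now to the bare disks, shows that the cores have the same $a/M$ and the same $\mu_n$. The scaled mass functions agree at large radius, and hence wherever both continue analytically from infinity.

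Under the additional assumptions $c=\tilde c=1$. The scale $\lambda=T_0^{-2/3}$ and the leading coefficient $M^2T_0^{8/3}/2$ of the bare $D$ then fix $M$ and $\dot m$.
\end{proof}

In particular, for three-region disks the spectrum determines $r_0/M$ and $a/M$ across all four configurations of Ref.~\cite{Dutta}. Among mass functions analytic on $0<r<\infty$, it also determines whether $m=O(r^3)$ at the centre.

\subsection{Recovery of the envelope}

Suppose the temperature is prescribed as a continuous positive function $\Theta(A)$. Equations \eqref{eq:J} and \eqref{eq:TA} then form a closed system for the state $(r,f,\omega,J)$:
\begin{equation}
\label{eq:ode}
\frac{dr}{dA}=\frac1{rW},\qquad f'=2r\omega^2,\qquad
\omega'=-\frac{4\pi r(1+a\omega)^4\,\Theta(A)^4}{\dot m\,JN^2},\qquad
J'=2r\omega+\frac{\Delta\,\omega'}{N^2}.
\end{equation}
With $A$ as the independent variable, the right-hand sides are smooth in the state as long as $r$, $J$, $N$ and $W$ are positive. Solutions are therefore locally unique and depend continuously on $\Theta$. Each defines a $C^2$ mass function $m=r(1-f)/2$, with density
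\begin{equation}
\label{eq:rho}
\rho=\frac{1-f-2r^2\omega^2}{8\pi r^2}.
\end{equation}

\begin{theorem}
\label{th:env}
Consider admissible three-region disks in the metric \eqref{eq:metric}, with a given core, $r_b$ and $\dot m$.

{\rm(a)} Among disks whose temperature decreases strictly on $[r_b,\infty)$, the spectrum determines $\rho$.

{\rm(b)} Suppose that $m$ is smooth and $\rho>0$ on an open interval $I\subset(r_b,r_s)$ that contains a non-degenerate local maximum of $T$. Then, arbitrarily close to $m$ in $C^2$, there are two distinct admissible mass functions with identical spectra. Both equal $m$ outside $I$ and have positive density in $I$.
\end{theorem}

\begin{proof}
(a) Subtract the known contribution of $r<r_b$ from $D$. For $\tau<T(r_b)$ the remainder is $\Theta^{-1}(\tau)-A(r_b)$, so $\Theta$ is known for $A\ge A(r_b)$. The core fixes the state at $r_b$, where $J>0$. Equations \eqref{eq:ode} and \eqref{eq:rho} then give $\rho$.

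(b) Choose an area interval $[A_1,A_2]$ around the maximum whose radii lie in $I$. On a temperature interval $K$ slightly below the maximum, $\Theta$ has two smooth inverse branches $A_-(\tau)<A_+(\tau)$ with values in $(A_1,A_2)$. Take five linearly independent smooth functions $\psi_i$ with compact support in $K$. For small $t\in\mathbb R^5$, replace both branches by
\[
A_\pm(\tau)+\sum_{i=1}^5t_i\psi_i(\tau).
\]
This defines smooth profiles $\Theta_t$, distinct for distinct $t$. Since $A_+-A_-$ is unchanged, they all emit the same spectrum from $[A_1,A_2]$.

Solve Eq.~\eqref{eq:ode} with $\Theta_t$, starting from the original state at $A_1$. The state at $A_2$ is a continuous map from a small sphere $|t|=\varepsilon$ in $\mathbb R^5$ to $\mathbb R^4$. By the Borsuk--Ulam theorem \cite{Borsuk}, any such map takes equal values at some pair $\pm t$. The two corresponding solutions coincide beyond $A_2$. Join this common continuation to $m$ with a fixed smooth cutoff before the end of $I$.

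As $\varepsilon\to0$, both mass functions tend to $m$ in $C^2$, and the changes are confined to a compact part of $I$. Admissibility and positivity of the density therefore persist. The two disks agree before $A_1$, agree after $A_2$, and emit equally in between. Their mass functions differ because $\Theta_t\ne\Theta_{-t}$.
\end{proof}

Thus the core is determined even in cases where the envelope is not.

\subsection{The Wien tail and the size of the signal}

\begin{theorem}
\label{th:wien}
Let $S_{\rm H}$ and $T_{\rm H}(r)$ be the spectrum and temperature of the bare disk of a sub-extremal Hayward BH with $r_0>0$. The following Kerr\,+\,DM disks exist in the metric \eqref{eq:metric}. Each is admissible, has the same $\dot m$, and has a bounded envelope with $\rho\ge0$.

{\rm(a)} For every dimensionless spin in $(-1,1)$ there is a Kerr core with that spin, and an envelope of arbitrarily small mass outside its ISCO, such that for some $\delta>0$
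\begin{equation}
\label{eq:wiena}
S(\nu)/S_{\rm H}(\nu)=1+O(e^{-\delta\nu}),\qquad\nu\to\infty .
\end{equation}

{\rm(b)} For every large $R$ there is a Kerr core with an envelope that covers the ISCO and ends at $2R$, such that
\begin{equation}
\label{eq:wienb}
\Bigl|\frac{S(\nu)}{S_{\rm H}(\nu)}-1\Bigr|\le c\,\Bigl(\frac{r_0}{R}\Bigr)^3\exp\Bigl[-\frac{\nu}{8T_{\rm H}(R)}\Bigr]\qquad\text{for all }\nu>0,
\end{equation}
with $c$ independent of $R$ and $\nu$.
\end{theorem}

\begin{proof}
(a) Let $\tau_{\rm H}$ be the largest Hayward temperature. Let $\tau_{\rm K}$ be the largest temperature of the bare Kerr disk, attained at $r_p$. For Kerr, $\kappa=3/2$ and $\G(r_p)>0$. At fixed dimensionless spin, $V(r_p)$ is independent of the Kerr mass $M_{\rm K}$, while $\tau_{\rm K}^4\propto M_{\rm K}^{-2}$. We can therefore choose $M_{\rm K}$ so that
\begin{equation}
\label{eq:margin}
1<(\tau_{\rm H}/\tau_{\rm K})^4<\tfrac43\bigl[1-V(r_p)^2\bigr].
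\end{equation}
Because $T_{\rm H}$ is analytic and non-constant, $D_{\rm H}$ is continuous and strictly decreasing on $(0,\tau_{\rm H}]$. Let $\Theta_*$ be its inverse. Put $\tau_1=\Theta_*(2\varepsilon)$, which tends to $\tau_{\rm H}$ as $\varepsilon\to0$.

Measure $A$ from $r_p$. Let $\Theta$ rise linearly from $\tau_{\rm K}$ to $\tau_1$ on $[0,\varepsilon]$, and set $\Theta=\Theta_*(2|A-2\varepsilon|)$ on $[\varepsilon,3\varepsilon]$. Solve Eq.~\eqref{eq:ode} from the Kerr state at $r_p$. The state has derivatives bounded independently of $\varepsilon$, and $T^4/\kappa$ is a smooth function of the state. Hence
\[
\kappa=\tfrac32(\Theta/\tau_{\rm K})^4\,[1+O(A)].
\]
The initial slope of $\Theta$ is of order $1/\varepsilon$, so $\kappa>3/2$ on $(0,3\varepsilon]$ for small $\varepsilon$. Equation~\eqref{eq:margin} ensures that $\G>0$. Since $m''=r\omega^2(2\kappa-3)$, the derivative $m'$ grows from zero to a positive value of order $\varepsilon$.

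Next let $\kappa$ fall linearly to $3/2$ over a further area $\varepsilon$. Its slope is of order $-1/\varepsilon$, so $T$ decreases, and $\G$ stays positive. Finally, bring $m'$ monotonically to zero over a radial length $M_{\rm K}$, with $m''$ continuous and $O(\varepsilon)$. From the start of this last step onwards, the disk differs from the bare Kerr disk by a relative amount $O(\varepsilon)$. It is therefore stable, with $T\le\tau_{\rm K}+O(\varepsilon)<\tau_1$. The envelope mass is $O(\varepsilon)$.

By construction $D=D_{\rm H}$ for $\tau\ge\tau_1$, so $S-S_{\rm H}=O(\nu^4e^{-\nu/\tau_1})$. For any $\tau_2\in(\tau_1,\tau_{\rm H})$ we have $S_{\rm H}\ge D_{\rm H}(\tau_2)\,\nu^4e^{-\nu/\tau_2}$. This proves Eq.~\eqref{eq:wiena} with $\delta=1/\tau_1-1/\tau_2$.

(b) Keep the Hayward value of $a$ and fix $r_1\in(r_+,\rI)$. Set $m=m_{\rm H}$ on $[r_1,R]$ and $m'=\chi m_{\rm H}'$ elsewhere. Here $0\le\chi\le1$ is a smooth cutoff, equal to one on $[r_1,R]$. It drops to zero in a thin layer below $r_1$, and also on $[R,2R]$, where $|\chi'|\le2/R$.

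The conditions $\Delta(r_+)=0$ and $\Delta'(r_+)>0$ give $|a|\le m_{\rm H}(r_+)<r_+$. Outside $r_+$, $m_{\rm H}$ increases and $m_{\rm H}/r$ decreases, so $|a|<m_{\rm H}(r_1)<r_1$. Also $\Delta(r_1)>0$. For a thin enough layer, the interior is therefore a Kerr BH whose horizon lies inside the envelope.

The two disks agree for $r\le R$. Put $\varepsilon=(r_0/R)^3$. For $r\ge R$ we have $r^i|(m-m_{\rm H})^{(i)}|=O(M\varepsilon)$ for $i=0,1,2$. Equations \eqref{eq:J} and \eqref{eq:TA} then show that $J'$, $J$, $T$ and $A'$ change by a relative amount $O(\varepsilon)$, uniformly in $r$. The function $\bar n(y)=1/(e^y-1)$ satisfies $|y\,d\bar n/dy|\le\bar n(y/2)$ and $\bar n(2y)\le e^{-y}\bar n(y)$. Since $T_{\rm H}$ decreases at large $r$,
\[
|S-S_{\rm H}|\le c\,\varepsilon\nu^4\int_{r>R}\bar n\Bigl(\frac{\nu}{4T_{\rm H}}\Bigr)dA
\le c\,\varepsilon\,e^{-\nu/8T_{\rm H}(R)}\;\nu^4\int_{r>R}\bar n\Bigl(\frac{\nu}{8T_{\rm H}}\Bigr)dA .
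\]
At large $r$, $T_{\rm H}$ is asymptotically proportional to $r^{-3/4}$ and $A'\sim r$. As $20^{3/4}>8$, we have $8T_{\rm H}(r)\le T_{\rm H}(r/20)$. The substitution $r=20\tilde r$ bounds $\nu^4$ times the last integral by a constant multiple of $S_{\rm H}$.
\end{proof}

For a fixed exponential profile, the Wien tails may well differ, as reported in Ref.~\cite{Dutta}. Part (a) shows that the Wien asymptotics cannot establish regularity once the profile is unknown. The two spectra in part (a) nevertheless differ on every frequency interval, by Theorem~\ref{th:core}.

The construction in part (b) also shows why our hypotheses are needed. Without the outer cutoff, it gives a Kerr BH whose envelope covers the ISCO, has $\rho\sim r^{-6}$, and produces exactly the Hayward spectrum. So the condition $r_b>\rI$ cannot be dropped from Theorem~\ref{th:core}, and the exponent $7/2$ in Eq.~\eqref{eq:tail} cannot be lowered to $3$.

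\section{Conclusions}
\label{sec:concl}

Within the emission model used to pose it, the degeneracy between a regular core and a DM envelope is never exact for three-region disks. The shape of the spectrum on any frequency interval fixes the dimensionless spin and the scaled mass function of the core. This replaces a numerical comparison for one halo profile by a theorem for arbitrary profiles, all sub-extremal Hayward parameters and a much wider class of cores. Equation~\eqref{eq:test} separates the Hayward vacuum from Kerr\,+\,DM in closed form.

The information that survives an unknown envelope lies in the cold parts of the disk, namely the far zone and the rim at the ISCO. The hottest annulus, which controls the Wien tail, can be imitated with arbitrarily little DM.

These results do not amount to a detection forecast. Theorem~\ref{th:core} relies on analytic continuation and on the zero-torque condition, and we have proved no stability estimate for noisy data. By Eq.~\eqref{eq:wienb}, excluding all envelopes out to radius $2R$ requires a relative precision of order $(r_0/R)^3$ or better. The envelopes in Theorems~\ref{th:env}(b) and \ref{th:wien} are running-mass profiles, and we do not claim that they form dynamically. Finally, Eq.~\eqref{eq:S} omits light bending, azimuthal Doppler shifts and atmospheric transfer. Whether uniqueness survives full ray tracing remains open.

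\section*{Data Availability Statement}
All results are analytic. No data were generated and no simulations were performed.

\appendix

\section{Orbital Identities and Uniqueness of the Hayward ISCO}
\label{app:orbits}

Circular orbits of the rotating Hayward metric appear in Refs.~\cite{Lamy,BoshkayevRBH}, and $\Omega$ for general $m(r)$ in Ref.~\cite{Dutta}. We derive the forms used above. The circular geodesic condition reduces to $\Omega^2=\omega^2(1-a\Omega)^2$. We take the root with $(u^t,u^\phi)\propto(1+a\omega,\omega)$. By Eq.~\eqref{eq:metric} this vector has squared norm $(p^2-\Delta)/r^2=-N^2$, and lowering its index gives Eq.~\eqref{eq:orbits}. Differentiating with $f'=2r\omega^2$ gives
\begin{equation}
\label{eq:derivs}
(N^2)'=-2p\,\omega',\qquad E'=\frac{\omega\,(2r\omega N^2+\Delta\,\omega')}{N^3},\qquad r\Delta'=2(\Delta+r^4\omega^2-a^2).
\end{equation}
Equation~\eqref{eq:J} follows from $E'=\Omega L'$.

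\begin{proof}[Proof of Lemma~\ref{lem:hay}]
With $q=r_0^3/r^3$,
\[
r^3\omega^2=\frac{M(1-2q)}{(1+q)^2},\qquad \kappa=\frac{3(1-5q)}{2(1-2q)(1+q)} .
\]
Since $\Delta'(r_+)>0$, Eq.~\eqref{eq:derivs} gives $r^4\omega^2>a^2$ at $r_+$. Hence $q<1/2$ for $r\ge r_+$, and $r^4\omega^2$ increases there. It follows that $p>0$ on $[r_+,\infty)$.

The function $N^2$ is negative at $r_+$ and tends to one. Its derivative has the sign of $1-5q$, which can change only from negative to positive. So $N^2$ has a single zero $r_\gamma>r_+$, and $\kappa>0$ on $[r_\gamma,\infty)$. For $r>r_\gamma$ we have $EN=N^2+\omega p>0$ and $1+a\omega>f+a\omega>0$. Moreover
\[
LN=p+aEN=(r^2+a^2)\omega-2am/r .
\]
The first form is positive for $a\ge0$ and the second for $a<0$.

It remains to count the zeros of $\G$, which has $\G(r_\gamma)=-\kappa<0$ and $\G(\infty)=1/2$. We have $rp'=(p+a)(2-\kappa)$ and $r\Delta'/2\Delta=1+V^2(1+2a/p)$. Using $2-\kappa=\G+2V^2$,
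\[
\frac{rV'}{V}=\Bigl(1+\frac ap\Bigr)\G+V^2-1 .
\]
Since $4V^2(1-V^2)=(2-\kappa-\G)(\kappa+\G)$, it follows that
\begin{equation}
r\G'-\varphi\,\G=\kappa(2-\kappa)-r\kappa'=\frac{3(1-20q)}{4(1-2q)^2},
\end{equation}
where $\varphi=2-2\kappa-\G-4V^2(1+a/p)$ is continuous. Thus $\G\exp(-\int\varphi\,dr/r)$ starts negative, decreases while $q>1/20$, and has positive derivative once $q<1/20$. It is eventually positive. It therefore has exactly one zero, which is simple and lies at $q<1/20$.
\end{proof}

\section{Derivation of the Far-Zone Coefficients}
\label{app:coef}

Set $M_T=1$ and write $\omega=x^3v$, where $v^2=1+\sum_n(n+1)\mu_nx^{2n}$. Let $Y=v+\frac x3\,dv/dx$. Then $d\omega/dx=3x^2Y$, $\omega'=-\frac32x^5Y$ and $p=(v-jx)/x$. Integrating the last form of Eq.~\eqref{eq:J} and inserting it in Eq.~\eqref{eq:TA} gives
\begin{equation}
\label{eq:Uexact}
\begin{gathered}
xJ=v-Cx+3x\int_0^x\frac{(v-j\xi)^2\,Y}{N^2}\,d\xi,\\
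U=\frac{xJ\,YN^2}{(1+j\omega)^4},\qquad W=\frac{(f+j\omega)(1+j\omega)^4}{N^5},
\end{gathered}
\end{equation}
with $f=1-2x^2m$ and $N^2=f-x^2v^2+2jx^3v$. All these functions are analytic at $x=0$, which proves Eqs.~\eqref{eq:C} and \eqref{eq:U}.

The coefficient $\mu_n$ first enters $v$ as $\frac12(n+1)\mu_nx^{2n}$, and $Y$ as $\frac16(n+1)(2n+3)\mu_nx^{2n}$. It enters $f$, $N$, $j\omega$, $W$ and the integral term only at order $x^{2n+2}$ or higher. Therefore
\[
\frac{\partial U}{\partial\mu_n}=(n+1)x^{2n}\Bigl[\frac{n+3}{3}-\frac{2n+3}{6}\,Cx\Bigr]+O(x^{2n+2}).
\]
Put $\alpha=(4-k)/6$ and multiply by $\alpha WU^{\alpha-1}=\alpha[1+(1-\alpha)Cx+O(x^2)]$. The coefficients of $x^k$ for $k=2n$ and $k=2n+1$ are the slopes \eqref{eq:slopes}.

When all $\mu_n$ vanish, $v=Y=1$ and $N^2=1-3x^2+2jx^3$. Up to $O(x^7)$,
\begin{align*}
xJ&=1-Cx+3x^2-3jx^3+(3+j^2)x^4-6jx^5+\tfrac35(9+7j^2)x^6,\\
U&=1-Cx+(3C-5j)x^3+(j^2+2jC-6)x^4+9jx^5+\bigl(\tfrac{46}5j^2-12jC-\tfrac{18}5\bigr)x^6,\\
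W&=1+\tfrac{11}2x^2+\tfrac{195}8x^4-13jx^5+\bigl(\tfrac52j^2+\tfrac{1575}{16}\bigr)x^6 .
\end{align*}
Substitution in Eq.~\eqref{eq:bk} gives Eq.~\eqref{eq:blow} at $\mu_1=0$. The $\mu_1$ terms of $b_2$ and $b_3$ follow from Eq.~\eqref{eq:slopes}. For $b_4=[x^4]W$, note that $\mu_1$ adds $-2\mu_1x^4$ to $f$ and $-4\mu_1x^4$ to $N^2$, and hence $8\mu_1x^4$ to $W$. Finally, the same series give $P=[x^6]\,WU^{-1/3}$:
\begin{equation}
\label{eq:P}
\begin{split}
P(C,j)={}&\frac{8851}{80}+\frac{142}{45}j^2-\frac{22}{9}jC+\frac{115}{36}C^2-\frac{14}{27}j^2C^2\\
&+\frac{448}{243}jC^3-\frac{455}{486}C^4+\frac{728}{6561}C^6 .
\end{split}
\end{equation}

\begin{thebibliography}{99}
\bibitem{Bardeen} J.~M. Bardeen, in \emph{Proc.\ Int.\ Conf.\ GR5}, Tbilisi (1968), p.~174.
\bibitem{Hayward} S.~A. Hayward, Phys.\ Rev.\ Lett.\ \textbf{96}, 031103 (2006).
\bibitem{BambiModesto} C. Bambi, L. Modesto, Phys.\ Lett.\ B \textbf{721}, 329 (2013).
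\bibitem{BoshkayevRBH} K. Boshkayev et al., \emph{Luminosity of accretion disks around rotating regular black holes}, arXiv:2307.15003.
\bibitem{NT} I.~D. Novikov, K.~S. Thorne, in \emph{Black Holes (Les Astres Occlus)} (1973), p.~343.
\bibitem{PT} D.~N. Page, K.~S. Thorne, Astrophys.\ J.\ \textbf{191}, 499 (1974).
\bibitem{BoshkayevDM} K. Boshkayev, A. Idrissov, O. Luongo, D. Malafarina, Mon.\ Not.\ R.\ Astron.\ Soc.\ \textbf{496}, 1115 (2020).
\bibitem{Zhao} D. Zhao, H. Rehman, T. Zhu, arXiv:2611.41717.
\bibitem{Heydari} M. Heydari-Fard, M. Heydari-Fard, arXiv:2601.18176.
\bibitem{Zhang} J.-Y. Zhang, W.-L. Tong, T.-Y. Ye, Y.-Y. Liu, Z. Li, arXiv:2608.15487.
\bibitem{Ren} T. Ren, J.-Y. Zhao, X. Liu, R.-J. Yang, arXiv:2604.21615.
\bibitem{Dutta} S. Dutta, \emph{Breaking the Degeneracy: Spectral Hardening of Accretion Disks around Rotating Hayward Black Holes in Dark Matter Halos}, arXiv:2607.14164.
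\bibitem{Dutta2} S. Dutta, arXiv:2608.04438.
\bibitem{BambiBarausse} C. Bambi, E. Barausse, arXiv:1012.2007.
\bibitem{Kong} L. Kong, Z. Li, C. Bambi, arXiv:1405.1508.
\bibitem{LyndenBell} D. Lynden-Bell, Nature \textbf{223}, 690 (1969).
\bibitem{Balbus} S.~A. Balbus, \emph{On the high frequency spectrum of a classical accretion disc}, arXiv:1407.2020.
\bibitem{Mummery} A. Mummery, S.~A. Balbus, arXiv:1912.06577.
\bibitem{GG} M. G\"urses, F. G\"ursey, J.\ Math.\ Phys.\ \textbf{16}, 2385 (1975).
\bibitem{Jacobson} T. Jacobson, Class.\ Quantum Grav.\ \textbf{24}, 5717 (2007).
\bibitem{Bolokhov} S.~V. Bolokhov, Eur.\ Phys.\ J.\ C \textbf{86}, 576 (2026), arXiv:2512.06930.
\bibitem{Bojarski} N.~N. Bojarski, IEEE Trans.\ Antennas Propag.\ \textbf{30}, 778 (1982).
\bibitem{Chen} N.-X. Chen, Phys.\ Rev.\ Lett.\ \textbf{64}, 1193 (1990).
\bibitem{Flajolet} P. Flajolet, X. Gourdon, P. Dumas, Theor.\ Comput.\ Sci.\ \textbf{144}, 3 (1995).
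\bibitem{Borsuk} K. Borsuk, Fund.\ Math.\ \textbf{20}, 177 (1933).
\bibitem{Lamy} F. Lamy, E. Gourgoulhon, T. Paumard, F.~H. Vincent, arXiv:1802.01635.
\end{thebibliography}

\end{document}
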